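\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\V{{\mathcal V}}
\def\K{{\mathcal C}}
\def\Re{{\rm Re}\,}
\def\End{{\rm End}\,}
\def\ev{{\rm ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[]{Formal vector bundles along zero loci of positive vector bundles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the zero scheme of an arbitrary section of a vector bundle $E$ of rank $r$ over a projective manifold $X$ of dimension at least $r+2$. Assuming that $E$ is positive in the sense of Griffiths, we prove that every vector bundle on the formal completion of $X$ along $Z$ is algebraic. This extends Grothendieck's effective Lefschetz theorem from ample divisors to positive vector bundles, with the optimal bound on the rank. The main step is a convergence theorem, which rests on the Nakano positivity of high symmetric powers of $E$.
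\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$, and consider to begin with an ample divisor $Z$ in $X$, with ideal sheaf $I$. To extend a vector bundle from $Z$ to $X$ one first tries to extend it to all infinitesimal neighbourhoods of $Z$. This is a question of cohomological obstructions. If it can be done the outcome is a {\it formal vector bundle} along $Z$, by which we mean a sequence $\V=(V_k)$ of locally free $\O_X/I^k$-modules of finite rank, with isomorphisms $V_{k+1}/I^kV_{k+1}\simeq V_k$. One then has to pass from the formal object to an actual one. Grothendieck's effective Lefschetz theorem, \cite{SGA2}, says that this second step is always possible when $n\geq 3$: every formal vector bundle comes from a vector bundle on a Zariski neighbourhood of $Z$.

The natural counterpart of an ample divisor in higher codimension is the zero scheme of a section $s$ of a positive vector bundle $E$. Its ideal $I$ is the image of $s:E^*\to\O_X$. Griffiths, \cite{Gr69}, extended the topological Lefschetz theorem to this setting by Morse theory. Our main result is the corresponding extension of Grothendieck's theorem.

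\begin{thm}\label{main}
Let $E$ be a Griffiths positive bundle over $X$ of rank $r\leq n-2$, and let $Z$ be the zero scheme of a holomorphic section of $E$. Then the functor
$$
\G\mapsto (\G/I^k\G)
$$
is an equivalence from the category of reflexive coherent sheaves on $X$ that are locally free near $Z$ to the category of formal vector bundles along $Z$. Such a sheaf $\G$ is locally free outside an algebraic set of dimension at most $r-1$.
\end{thm}

Nothing is assumed about the section, so $Z$ may be singular, nonreduced or of excess dimension. The bound on the rank cannot be improved; see section 6.

The algebraic proof for divisors constructs formal sections of $\V\otimes L^m$, with $L$ ample, one order at a time. When $Z$ has codimension $r$ the obstructions lie in the groups
$$
H^1(Z,V_1\otimes L^m\otimes S^kE^*).
$$
If $E$ is a sum of copies of $L$, these vanish unless $|m-k|$ is bounded, and this gives the theorem for complete intersections, \cite[Chapter IV]{Har}. In general the bundle $L^m\otimes S^kE^*$ has no sign for a range of $k$ that grows with $m$, and the argument stops. Faltings, \cite{Fal}, obtained further algebraization theorems by methods of local algebra. On the other hand the effective Lefschetz condition can fail for ample subvarieties of higher codimension, see de Fernex and Lau, \cite[Example 4.3]{dFL}. I have not found Theorem \ref{main} in the literature, even for smooth $Z$.

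We will not look for sections at all. Instead we first show that the formal bundle converges.

\begin{thm}\label{conv}
Under the hypotheses of Theorem \ref{main}, every formal vector bundle along $Z$ is isomorphic to the completion of a holomorphic vector bundle on a tube $\{|s|<\epsilon\}$.
\end{thm}

Convergence problems along submanifolds with positive normal bundle go back to Griffiths, \cite{Gr66}. For the convergence of formal isomorphisms between two given embeddings, see Commichau and Grauert, \cite{CG}, and Hirschowitz, \cite{Hir}. In Theorem \ref{conv} there is no analytic object given in advance, and when $r=n-2$ the second cohomology of the formal neighbourhood is in general of infinite dimension.

Berndtsson's theorem on direct images, \cite{B}, enters in the proof, and it also supplies bundles to which the result applies under purely algebraic hypotheses. As in \cite{B}, $p:\P(E)\to X$ denotes the bundle of lines in $E^*$.

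\begin{cor}\label{ex}
Let $E$ have rank $r\leq n-2$. The conclusion of Theorem \ref{main} holds in each of the following cases.

(i) $E=f_*(K_{Y/X}\otimes L)$, where $f:Y\to X$ is a smooth map of projective manifolds and $L$ is ample on $Y$.

(ii) $E=S^kV\otimes\det V$, where $V$ is ample.

(iii) The line bundle $\O_{\P(E)}(r+1)\otimes p^*(\det E)^{-1}$ is ample.
\end{cor}

One would like to have Theorem \ref{main} for all ample bundles, and I have not been able to prove that. It does not reduce to our case, since Griffiths' conjecture that ample bundles are positive is now known to be false, \cite{DX}, \cite{OAI}. For ample bundles the Lefschetz theorem in homology is due to Sommese, \cite{Som}, but already the statement about fundamental groups is open, see \cite[Problem 1.2]{Mat} and \cite{AB}. That problem is not solved here.

A few words about the proofs. We replace the formal neighbourhood of $Z$ by the Koszul complex of the graph of $s$ in the total space of $E$. A formal vector bundle then becomes a power series, with coefficients in the bundles $S^kE^*$, that solves a quadratic equation. In this model the singularities of $Z$ and the nonlinearity of its neighbourhood appear only through operators of order zero, so there is no loss of derivatives. By Berndtsson's theorem the $\dbar$-equation with values in $S^kE^*$ can be solved with a gain of $k^{-1/2}$ in all degrees below $n$. The Koszul complex uses up $r$ of these degrees, and the condition $r\leq n-2$ leaves just what is needed for the majorant method of Kodaira, Nirenberg and Spencer, \cite{KNS}. This is done in sections 2 to 4. In section 5 we continue the bundle from the tube to all of $X$. That step is classical in nature and depends on Siu's Hartogs theorem for coherent sheaves, \cite{Siu71}.

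\section{Curvature of symmetric powers}

Fix a K\"ahler form $\omega$ on $X$ and a hermitian metric $h$ on $E$ with curvature at least $c\omega$ in the sense of Griffiths, where $c>0$. We think of $S^kE^*$ as the homogeneous polynomials of degree $k$ on the fibers of $E$, and give it the quotient metric from $(E^*)^{\otimes k}$. Then
\begin{equation}\label{mult}
|PQ|\leq|P||Q|,\qquad |P(v)|\leq |P||v|^k.
\end{equation}
Multiplication is parallel for the Chern connections. The curvature of $S^kE^*$, and each of its covariant derivatives, is $O(k)$ in operator norm. Throughout the paper, constants denoted $C$ are independent of $k$.

Recall the theorem of Berndtsson, \cite[Theorem 1.2]{B}: if $f:Y\to B$ is a proper holomorphic submersion with K\"ahler total space, and $L$ is a semipositive hermitian line bundle on $Y$, then $f_*(K_{Y/B}\otimes L)$ with its $L^2$-metric is Nakano semipositive. The next lemma is a known consequence, see also \cite{LSY}.

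\begin{lma}\label{nak}
With the metric induced by $h$, the bundle $S^kE\otimes\det E$ has curvature at least $c(k+r)\omega$ in the sense of Nakano.
\end{lma}

\begin{proof}
On a small ball $B$ write $\omega=i\ddbar\phi$. The metric $h_1=he^{c\phi}$ is Griffiths semipositive, so it induces a semipositive metric on $\O(1)$ over $\P(E|_B)$. Berndtsson's theorem with $L=\O(k+r)$ shows that the $L^2$-metric on $S^kE\otimes\det E$ is Nakano semipositive. On each fiber this metric is invariant under the unitary group of $h_1$. By Schur's lemma it equals the metric induced by $h_1$, up to a factor depending only on $k$ and $r$. The latter is $e^{c(k+r)\phi}$ times the metric induced by $h$.
\end{proof}

Let $F$ be a fixed hermitian holomorphic bundle on $X$. By the Hodge star operator, $(0,q)$-forms with values in $F\otimes S^kE^*$ correspond to $(n,n-q)$-forms with values in the dual bundle. Lemma \ref{nak} and Nakano's inequality therefore give, for the $\dbar$-Laplacian and $k$ large,
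\begin{equation}\label{gap}
(\Box u,u)\geq \frac{ck}{2}\|u\|^2\qquad\text{if } q\leq n-1.
\end{equation}
In particular $H^q(X,F\otimes S^kE^*)=0$ for these $q$ and $k$.

We need a version of this in Sobolev spaces. For $k\geq1$ put
$$
\|u\|_{l,k}=\sum_{a=0}^l k^{(l-a)/2}\|\nabla^au\|,
$$
where the norms on the right are $L^2$-norms.

\begin{prop}\label{homotopy}
Let $m\geq 1$. For $k$ large there is an operator $H$ of degree $-1$ on the smooth forms of type $(0,*)$ on $X$ with values in $F\otimes S^kE^*$, such that
$$
\dbar H+H\dbar=1
$$
on forms of degree at most $n-1$, and
$$
\|Hu\|_{m,k}\leq Ck^{-1/2}\|u\|_{m,k}
$$
on forms of any degree.
\end{prop}

\begin{proof}
By (\ref{gap}), $\Box$ is invertible in degrees at most $n-1$. Thus $H=\Box^{-1}\dbar^*$ is well defined, and it satisfies the first identity.

The Weitzenb\"ock formula reads $2\Box=\nabla^*\nabla+Q$, where $Q$ and its covariant derivatives are $O(k)$. Commuting $\nabla^*\nabla$ with $\nabla^a$ produces derivatives of order at most $a$, with coefficients that are $O(k)$. Hence
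\begin{equation}\label{ell}
\|\nabla^{a+1}v\|^2\leq 2|(\nabla^a\Box v,\nabla^av)|+Ck\sum_{b\leq a}\|\nabla^bv\|^2.
\end{equation}
Let $v$ have degree at most $n-1$. From (\ref{gap}) and the case $a=0$ we get $k^{1/2}\|v\|_{1,k}\leq C\|\Box v\|$. For $a\geq1$ we integrate by parts once in (\ref{ell}) and find
$$
\|\nabla^{a+1}v\|\leq C\|\nabla^{a-1}\Box v\|+Ck^{1/2}\|v\|_{a,k}.
$$
By induction, $\|v\|_{l+2,k}\leq C\|\Box v\|_{l,k}$ for each $l\geq 0$. With $v=Hu$ this gives
$$
k^{1/2}\|Hu\|_{m,k}\leq\|Hu\|_{m+1,k}\leq C\|\dbar^*u\|_{m-1,k}\leq C\|u\|_{m,k}.\qedhere
$$
\end{proof}

From now on $m=2n+2$, and
$$
F=\End(\C^M)\otimes\Lambda E^*
$$
for an integer $M$ to be chosen in the next section. This is a bundle of algebras, so our forms can be multiplied.

\begin{lma}\label{alg}
Let the norms be taken over a smoothly bounded open subset $U$ of $X$. If $u$ and $v$ have values in $F\otimes S^iE^*$ and $F\otimes S^jE^*$, with $i,j\geq1$, then
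$$
\|uv\|_{m,i+j}\leq C\|u\|_{m,i}\|v\|_{m,j},
$$
with $C$ independent of $i$ and $j$.
\end{lma}

\begin{proof}
We have
\begin{equation}\label{sob}
\sup_U|u|\leq C\sum_{a\leq n+1}\|\nabla^au\|,
\end{equation}
with the same constant for all bundles with a metric connection. This follows by iterating the scalar Sobolev inequalities of first order, using $|d|u||\leq|\nabla u|$.

Say that $i\geq j$. By (\ref{mult}) and Leibniz' rule we must estimate
$$
i^{(m-a-b)/2}\big\|\,|\nabla^au|\,|\nabla^bv|\,\big\|,\qquad a+b\leq m.
$$
If $b\leq n$, then $\sup|\nabla^bv|\leq C\|v\|_{m,j}$ by (\ref{sob}), and the remaining factor is at most $\|u\|_{m,i}$. If $b\geq n+1$, then (\ref{sob}) gives $i^{(m-a-b)/2}\sup|\nabla^au|\leq C\|u\|_{m,i}$, and $\|\nabla^bv\|\leq\|v\|_{m,j}$.
\end{proof}

\section{Formal bundles and the Koszul complex}

We assume that $s$ is not identically zero, since otherwise there is nothing to prove. By GAGA it makes no difference whether the sheaves $V_k$ are algebraic or analytic, and we work analytically. Let $\E$ be the sheaf of smooth functions. By a theorem of Malgrange, \cite[Chapter VI]{Mal}, $\E$ is flat over $\O_X$.

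We first describe a formal bundle $\V$ by a formal $\dbar$-operator. The module $V_1\otimes\E$ is locally free over $\E/I\E$. Using a partition of unity we can write it as the image of an idempotent $M\times M$ matrix over this ring. Lift that matrix to a smooth matrix $e$. Near $Z$ the spectrum of $e$ is close to $\{0,1\}$, and we let $\pi$ be the spectral projection for the part close to $1$. Then $\pi$ is a smooth idempotent on a neighbourhood $U_0$ of $Z$. It is congruent to $e$ modulo $I\E$, since $\pi-e$ is a smooth multiple of $e^2-e$.

Let $W$ be the image of $\pi$. This is a smooth bundle on $U_0$, with the operator $\dbar_W=\pi\dbar$, whose square is a $(0,2)$-form $R_0$ with values in $\End W$. The sheaves involved are fine and $I/I^k$ is nilpotent, so the isomorphism $W/IW\simeq V_1\otimes\E$ lifts to a compatible sequence of isomorphisms
\begin{equation}\label{jk}
j_k:W/I^kW\to V_k\otimes\E.
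\end{equation}
They transform the natural $\dbar$-operator on the right into $\dbar_W+\alpha$, where $\alpha$ belongs to $\hat\Omega^1$ and
$$
\hat\Omega^q=\varprojlim_k\,\Gamma\big(U_0,\E^{0,q}(\End W)\otimes\O_X/I^k\big).
$$
Moreover
\begin{equation}\label{int}
R_0+\dbar_W\alpha+\alpha^2=0.
\end{equation}

Next we resolve $\hat\Omega$. Let $\K_k$ be the space of smooth forms of type $(0,*)$ on $U_0$ with values in $\End W\otimes\Lambda E^*\otimes S^kE^*$, and let
$$
\K=\prod_{k\geq0}\K_k.
$$
A $(0,q)$-form with values in $\End W\otimes\Lambda^jE^*\otimes S^kE^*$ is said to have {\it Koszul degree} $j$, {\it order} $k$ and {\it degree} $q-j$. With the usual rule of signs, $\K$ is an algebra graded by the degree. It has two odd derivations $\iota_s$ and $\iota_w$, linear over the forms, $\End W$ and the polynomials. The first is contraction of $\Lambda E^*$ with $s$. The second maps $\Lambda^1E^*$ identically to $S^1E^*$, so it is contraction with the variable point $w$ of the fiber of $E$. Put
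$$
\delta=\iota_w-\iota_s.
$$
Then $\delta^2=0$, and $\delta$ anticommutes with $\dbar_W$ since $s$ is holomorphic. Finally let
$$
\ev:\K\to\hat\Omega
$$
be the map that discards the terms of positive Koszul degree and evaluates polynomials at $s$. It is a homomorphism of algebras which commutes with $\dbar_W$, and $\ev\circ\delta=0$.

\begin{lma}\label{res}
The map $\ev$ is onto, its kernel in Koszul degree $0$ is the image of $\delta$, and $\delta$ is exact in positive Koszul degrees.
\end{lma}

\begin{proof}
Let $S=\bigoplus S^kE^*$, and consider the complex of holomorphic vector bundles
\begin{equation}\label{Kk}
K_k=\big(\Lambda E^*\otimes S/S^{\geq k},\ \delta\big).
\end{equation}
The components of $w-s$ form a regular sequence in $S$, with quotient $\O_X$. Therefore
$$
\H_0(K_k)=\O_X/I^k,\qquad \H_j(K_k)={\rm Tor}^S_j(\O_X,S/S^{\geq k}).
$$
By the Artin--Rees lemma and the compactness of $X$, the inverse systems $\H_j(K_k)$ are essentially zero for $j\geq1$. That is, for each $k$ the map from $\H_j(K_{k'})$ to $\H_j(K_k)$ vanishes when $k'$ is large.

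Tensoring with $\E^{0,q}(\End W)$ and taking sections over $U_0$ commutes with homology, by flatness and fineness. We obtain an inverse system of complexes with surjective transition maps, whose higher homology is essentially zero. Its limit is then a resolution of the limit of the groups $H_0$, which is $\hat\Omega^q$.
\end{proof}

For $A$ in $\K$ of degree $1$ define the curvature
$$
R(A)=R_0+(\dbar_W+\delta)A+A^2.
$$
It is the square of the operator $\dbar_W+\delta+A$, so it satisfies the Bianchi identity
$$
(\dbar_W+\delta)R(A)+[A,R(A)]=0.
$$
The next proposition is proved by the familiar induction that produces twisted complexes and flat superconnections, compare \cite{TT} and \cite{Block}.

\begin{prop}\label{mc}
There is an element $A$ of $\K$ of degree $1$ with $\ev A=\alpha$ and $R(A)=0$.
\end{prop}

\begin{proof}
Begin with any $A$ of Koszul degree $0$ such that $\ev A=\alpha$. Suppose that $R(A)$ has only terms of Koszul degree at least $j$, and let $R^j$ be the term of Koszul degree $j$. If $j=0$ then $\ev R^0=0$ by (\ref{int}). If $j\geq1$, the part of Koszul degree $j-1$ in the Bianchi identity says that $\delta R^j=0$. In both cases Lemma \ref{res} gives an element $B$ of degree $1$ and Koszul degree $j+1$ with $\delta B=-R^j$. Then $R(A+B)$ has only terms of Koszul degree at least $j+1$, and $\ev(A+B)=\alpha$. After the step $j=r$ the curvature is zero.
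\end{proof}

An invertible element $g$ of degree $0$ acts by
$$
A^g=g^{-1}Ag+g^{-1}(\dbar_W+\delta)g.
$$
This preserves the equation $R(A)=0$. Its effect on $\ev A$ is the same as that of composing the isomorphisms (\ref{jk}) with $\ev g$. So $A^g$ describes the same formal bundle as $A$.

\section{The proof of Theorem \ref{conv}}

Fix a smoothly bounded neighbourhood $U$ of $Z$, relatively compact in $U_0$. We restrict everything to $\bar U$, so $\K_k$ now consists of forms that are smooth on $\bar U$. Since $\End W=\pi\,\End(\C^M)\,\pi$, these are forms with values in $F\otimes S^kE^*$. We write $\|u\|_k$ for the norm $\|u\|_{m,k}$ over $U$.

Write $A=\sum A_k$ with $A_k$ in $\K_k$, and put
$$
D=\dbar_W-\iota_s+[A_0,\,\cdot\,].
$$
This operator preserves the order. The part of order $0$ in the equation $R(A)=0$ implies that $D^2=0$, and the part of order $k\geq1$ is
\begin{equation}\label{rec}
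DA_k=-\iota_wA_{k-1}-\sum_{i=1}^{k-1}A_iA_{k-i}.
\end{equation}
The main estimate is the following.

\begin{prop}\label{est}
There are constants $k_0$ and $C$ such that if $k\geq k_0$ and $u\in\K_k$ has degree $1$, then
$$
\inf_v\|u+Dv\|_k\leq C\|Du\|_k,
$$
where $v$ runs over the elements of $\K_k$ of degree $0$.
\end{prop}

\begin{proof}
We first reduce to forms with compact support, by the usual contraction of a Koszul complex outside the zero set. On $X\setminus Z$ let $\sigma$ be a smooth section of $\Lambda^1E^*$ with $\iota_s\sigma=-1$, and put
$$
\tau=\sigma\sum_{j\geq0}(-\dbar\sigma)^j.
$$
The sum is finite, and $(\dbar-\iota_s)\tau=1$. Let $\chi$ be a smooth function with compact support in $U$ that equals $1$ near $Z$, and let
$$
\kappa=(1-\chi)\tau,\qquad \varphi=1-(\dbar-\iota_s)\kappa.
$$
We regard these as multiples of the identity of $W$, so they commute with $A_0$ in the graded sense. Then $\varphi$ has degree $0$ and compact support in $U$, $D\varphi=0$, and
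\begin{equation}\label{cut}
u=\varphi u+D(\kappa u)+\kappa Du.
\end{equation}

Put $u'=\varphi u$, and extend it by zero to a form on $X$ with values in $F\otimes S^kE^*$. As $u'$ has degree $1$, its components are $(0,j+1)$-forms with $j\leq r$. {\it Since $r\leq n-2$, all of them have degree at most $n-1$ as forms.} Proposition \ref{homotopy} thus gives
$$
u'=\dbar Hu'+H\dbar u'.
$$
Let $\Pi y=\pi y\pi$. On $\K_k$ we have $D=\dbar+T$, and on all forms with values in $F\otimes S^kE^*$ over $\bar U$ we have $D\Pi=\Pi\dbar+T'$. Here $T$ and $T'$ are fixed smooth bundle maps that act as the identity on the factor $S^kE^*$. Like $\Pi$, $\kappa$ and $\varphi$, they are bounded in our norms uniformly in $k$. Applying $\Pi$ to the last formula we get
$$
u'-D(\Pi Hu')=\Pi H(Du'-Tu')-T'Hu'.
$$
The form $Du'=\varphi Du$ and the form $Tu'$ have compact support in $U$. By Proposition \ref{homotopy} the norm of the right hand side is therefore at most $Ck^{-1/2}(\|Du\|_k+\|u\|_k)$. Together with (\ref{cut}) this shows that $v=-\kappa u-\Pi Hu'$ satisfies
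$$
\|u+Dv\|_k\leq C\|Du\|_k+Ck^{-1/2}\|u\|_k.
$$

Choose $k_0$ so that $Ck_0^{-1/2}\leq1/2$. The inequality applies to every form $u+Dv_1$ in place of $u$, and $Du$ is the same for all of them. So the infimum $\mu$ in the proposition satisfies $\mu\leq C\|Du\|_k+\mu/2$.
\end{proof}

We can now normalize $A$. If $v\in\K_k$ has degree $0$ and $k\geq 1$, then $A^{1+v}$ agrees with $A$ in orders below $k$, and its term of order $k$ is $A_k+Dv$. We make such a change for $k=k_0,k_0+1,\dots$ in turn. The infinite product of the elements $1+v$ converges in $\K$, since each order is changed only finitely many times. By Proposition \ref{est} we can arrange that
$$
\|A_k\|_k\leq C\|DA_k\|_k+1,\qquad k\geq k_0.
$$
Put $a_k=\|A_k\|_k$ for $k\geq1$ and $a_0=0$. By (\ref{rec}) and Lemma \ref{alg},
$$
a_k\leq C\Big(1+a_{k-1}+\sum_{i=1}^{k-1}a_ia_{k-i}\Big)
$$
for $k$ large, and after increasing $C$ this holds for all $k\geq1$. Hence $\sum a_kt^k$ is majorized by the power series solution of
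$$
y=C\Big(\frac{t}{1-t}+ty+y^2\Big),\qquad y(0)=0.
$$
That series converges by the implicit function theorem. Thus $a_k\leq N^k$ for some constant $N$.

Let $B_k$ be the part of Koszul degree $0$ of $A_k$, evaluated at $s$. It is a smooth $(0,1)$-form with values in $\End W$. By (\ref{mult}) and (\ref{sob}),
$$
|\nabla^aB_k|\leq Ck^aN^k|s|^{k-a},\qquad a\leq n+1\leq k.
$$
So for $\epsilon$ small the series $B=\sum B_k$ converges in $C^{n+1}$ on the tube $U_\epsilon=\{|s|<\epsilon\}\subset U$, and
\begin{equation}\label{tail}
B-\sum_{i<k}B_i=O(|s|^k)
\end{equation}
for each $k$. Now take the part of Koszul degree $0$ in the equation $R(A)=0$, and evaluate it at $s$. All the series converge, and the terms $\iota_wA_k$ and $\iota_sA_k$ cancel. We find that
$$
(\dbar_W+B)^2=0.
$$
By the theorem of Koszul and Malgrange, \cite{KM}, $W$ has local frames annihilated by $\dbar_W+B$. The version needed here, with coefficients of class $C^2$ and frames of class $C^1$, follows from the Newlander--Nirenberg theorem as proved in \cite{NW}, applied to the total space of $W$. We have obtained a holomorphic vector bundle $V$ on $U_\epsilon$.

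It remains to identify the completion of $V$ with $\V$. On a small ball around a point of $Z$, choose compatible frames for the $V_k$, and represent $j_k$ by a smooth matrix $J_k$. Then $J_{k+1}-J_k=O(|s|^k)$. Let $e$ be a holomorphic section of $V$ on the ball. Since $j_k$ intertwines $\dbar_W+\sum_{i<k}B_i$ and $\dbar$ modulo $I^k$, (\ref{tail}) gives
$$
\dbar(J_ke)=O(|s|^k).
$$
Trivialize $E$, and apply H\"ormander's estimate, \cite{Hor}, with the weight $k\log\sum|s_i|^2$. On a fixed smaller ball we get a holomorphic vector $f_k$ with
\begin{equation}\label{fk}
\int|f_k-J_ke|^2|s|^{-2k}<\infty.
\end{equation}
By Skoda's theorem, \cite{Sko}, a holomorphic germ that is square integrable against $|s|^{-2k}$ lies in $I^{k-r}$ when $k>r$. Hence $f_k$ is unique modulo $I^{k-r}$, and $f_{k+1}\equiv f_k$ modulo $I^{k-r}$. The $f_k$ therefore converge to a section of $\V$, which does not depend on any of the choices and depends $\O_X$-linearly on $e$.

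This defines a homomorphism from the completion of $V$ to $\V$. When $k\geq n$ the function $|s|^{-2k}$ is not integrable near any point of $Z$, so (\ref{fk}) forces $f_k=J_ke$ at the points of $Z$. The homomorphism is thus an isomorphism on the fiber at each such point. Being a map of locally free modules, it is an isomorphism, and Theorem \ref{conv} is proved. \qed

\section{Continuation of reflexive sheaves}

Call a smooth real function {\it admissible} if its Levi form has at least three positive eigenvalues at every point. In this section we show that reflexive sheaves continue through the level sets of an admissible function. Results of this kind belong to the theory in \cite{ST} and \cite{Siu74}. We include a derivation of the form that we need from the basic theorem for Hartogs figures.

A coherent sheaf is {\it $l$-normal} if its local sections extend uniquely across analytic sets of dimension at most $l$; in Siu's notation, $\G^{[l]}=\G$. On a manifold of dimension $n$ the $(n-2)$-normal sheaves are the reflexive ones. Let $P(b)$ be the polydisk $\{|z|_\infty<b\}$ in $\C^3$, and let $G(a,b)=\{a<|z|_\infty<b\}$.

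\begin{thm}[Siu, \cite{Siu71}; see also \cite{ST}, \cite{Siu74}]\label{siu}
Let $\Delta$ be a domain in $\C^l$, let $\Delta'$ be a nonempty open subset, and let $0<a<b$. Every $l$-normal coherent sheaf on
$$
(\Delta\times G(a,b))\cup(\Delta'\times P(b))
$$
extends to an $l$-normal coherent sheaf on $\Delta\times P(b)$. Sections of $l$-normal coherent sheaves on $\Delta\times P(b)$, and homomorphisms between them, extend uniquely from the same set.
\end{thm}

\begin{prop}\label{sweep}
Let $u_\lambda$, $0\leq\lambda\leq1$, be admissible functions on a complex manifold $Y$ of dimension $n$, jointly continuous and nondecreasing in $\lambda$. Put $\Omega_\lambda=\{u_\lambda>0\}$, and assume that $\Omega_1\setminus\Omega_0$ is relatively compact in $Y$.

(i) If $\H$ is a reflexive sheaf on $Y$, every section of $\H$ over $\Omega_0$ extends uniquely to $\Omega_1$.

(ii) Every reflexive sheaf on $\Omega_0$ extends to a reflexive sheaf on $\Omega_1$.
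\end{prop}

\begin{proof}
We begin with a local construction. Let $\psi$ be admissible, $\psi(x)=0$ and $\Omega=\{\psi>0\}$. Choose coordinates $(z,t)\in\C^3\times\C^{n-3}$ centered at $x$ in which $\psi$ is strictly plurisubharmonic in $z$. After scaling $z$, Taylor's formula gives a holomorphic polynomial $f$ and a constant $C$ such that $\psi-\Re f$ vanishes to second order at $x$ and
$$
\psi\geq\Re f+|z|^2-C|t|^2
$$
near $x$. Let $b$ be small, and let $\Delta=\{|\zeta|<\eta,|t|<\eta\}\subset\C^{n-2}$, where $\eta+C\eta^2<b^2/4$. For $0\leq a\leq b/2$ put
$$
\Delta_a=\{(\zeta,t)\in\Delta:\ \Re\zeta-C|t|^2>-a^2\}.
$$
These sets are convex, and $\Delta_{b/2}=\Delta$. The map $(z,t)\mapsto(f(z,t),t,z)$ identifies a neighbourhood $B$ of $x$ with a closed submanifold of $\Delta\times P(b)$. The Hartogs figures
$$
T_a=(\Delta_a\times G(a,b))\cup(\Delta_0\times P(b)),\qquad 0<a\leq b/2,
$$
meet $B$ in subsets of $\Omega$, whose union is
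$$
\Omega'=\{\Re f+|z|_\infty^2-C|t|^2>0\}\cap B.
$$
Reflexive sheaves on open subsets of $B$ are the $(n-2)$-normal sheaves on the ambient space that are annihilated by $\zeta-f$. This last condition is preserved by the extension in Theorem \ref{siu}, by uniqueness for homomorphisms.

{\it Proof of (i).} Let $\H$ be reflexive near $x$, and let $\sigma$ be a section over $\Omega$ near $x$. By Theorem \ref{siu} its restriction to $T_{b/2}\cap B$ extends to a section $\sigma'$ over $B$. To see that $\sigma'=\sigma$ on $\Omega\cap B$, it suffices to check that each component of $\Omega\cap B$ meets $T_{b/2}$. Through a point of $\Omega\cap B$ passes the analytic set on which $f$ and $t$ are constant. It has positive dimension, and $\psi$ is strictly plurisubharmonic on it. By the maximum principle, the component of $\{\psi>0\}$ in this set that contains our point must reach $|z|_\infty>b/2$, as required. The germ of $\sigma'$ at $x$ is unique, because $\H$ is torsion free and $x$ lies in the closure of $\Omega$.

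Suppose now that a section has been extended to $\Omega_\lambda$. The germs just constructed for $\psi=u_\lambda$ fit together to a section over the closed set $\{u_\lambda\geq0\}$, and hence over a neighbourhood of it. By the compactness assumption this neighbourhood contains $\Omega_{\lambda'}$ for some $\lambda'>\lambda$, if $\lambda<1$. Since also $\Omega_\lambda=\bigcup_{\mu<\lambda}\Omega_\mu$ for $\lambda>0$, a maximal extension is defined on $\Omega_1$. Uniqueness follows in the same way.

{\it Proof of (ii).} Return to the local situation, and let $\G$ be reflexive on $\Omega$ near $x$. Theorem \ref{siu} extends $\G$ from $T_{b/2}\cap B$ to a reflexive sheaf $\G'$ on $B$. It also extends $\G$ from each $T_a\cap B$. That extension agrees with $\G'$ on the smaller figure $T_a\cap T_{b/2}$, which has the same hull as $T_a$, and hence on the whole hull. By uniqueness these identifications are compatible, so we get an isomorphism between $\G$ and $\G'$ over $\Omega'$.

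We must continue this isomorphism to all of $\Omega$ near $x$. Put
$$
\rho=\Re f+|z|^2/3-C|t|^2.
$$
Then $\rho\leq\psi$, and $\{\rho>0\}\cap B\subset\Omega'$. Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $\gamma>0$ let $\chi=\chi_0(\gamma\log|(z,t)|)$, and put
$$
v_\lambda=\rho+\lambda\chi(\psi-\rho).
$$
Since $\psi-\rho$ vanishes to second order at $x$, the derivatives of $\chi$ contribute only $O(\gamma)$ to the Levi form. For $\gamma$ small, all the $v_\lambda$ are therefore strictly plurisubharmonic in $z$, and $\chi$ has compact support in $B$. For each $\epsilon>0$, part (i) applies to the functions $v_\lambda-\epsilon$ on $\Omega\cap B$ and to the reflexive sheaves of homomorphisms between $\G$ and $\G'$. It extends our isomorphism and its inverse uniquely from $\{\rho>\epsilon\}$ to $\{v_1>\epsilon\}$. Letting $\epsilon$ go to zero we get an isomorphism over $\{v_1>0\}$, and this set coincides with $\Omega$ near $x$.

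So a reflexive sheaf on $\Omega_\lambda$ extends to a neighbourhood of each point where $u_\lambda=0$. By the local statement in the proof of (i), the germs of these extensions are unique up to unique isomorphism. They therefore glue to a reflexive sheaf on a neighbourhood of $\{u_\lambda\geq0\}$, and we conclude as in (i).
\end{proof}

\section{The proof of Theorem \ref{main}}

On $X\setminus Z$ put $\psi=-\log|s|^2$. If $\xi$ is a tangent vector such that $\nabla_\xi s$ is a multiple of $s$, then
$$
\ddbar\psi(\xi,\bar\xi)=\frac{(\Theta^E_{\xi\bar\xi}s,s)}{|s|^2}.
$$
Such vectors form a space of dimension at least $n-r+1$. Thus the Levi form of $\psi$ has at least $n-r+1\geq3$ positive eigenvalues. This is the observation behind Griffiths' Lefschetz theorem.

Let $\V$ be a formal bundle, and let $V$ be the bundle on $\{|s|<\epsilon\}$ given by Theorem \ref{conv}. Apply Proposition \ref{sweep} on $X\setminus Z$ to $u_\lambda=\psi-c_\lambda$, where $c_\lambda$ decreases from $-2\log\epsilon$ to a number below the minimum of $\psi$. It shows that $V$ extends to a reflexive sheaf $\G$ on $X$, which is algebraic by GAGA. So every formal bundle is a completion.

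The set where a sheaf $\G$ as in the theorem fails to be locally free is compact, analytic and disjoint from $Z$. Take a point of a component of this set where $\psi$ is largest. If the component had dimension at least $r$, it would contain a germ of a curve through that point on which $\psi$ is strictly subharmonic. This is impossible, so the dimension is at most $r-1$.

That completion is fully faithful is the easier half of the theorem, and is of a well known type, compare \cite[Chapters III and IV]{Har}. Here is a proof that works for any section. Let $F$ now be an arbitrary vector bundle on $X$. In the complex $K_k$ of (\ref{Kk}), the terms $\Lambda^jE^*\otimes S^aE^*$ with $j+a<k$ form a subcomplex. Filtering it by $j+a$ we see that it is quasi-isomorphic to $\O_X$, since $\iota_w$ is exact when $j+a>0$. The quotient complex lies in degrees at least $-r$, and involves only symmetric powers with $a\geq k-r$. By (\ref{gap}), its tensor product with $F$ has no hypercohomology in degrees below $n-r$ when $k$ is large. Hence
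$$
H^0(X,F)={\mathbb H}^0(X,F\otimes K_k).
$$
The higher homology sheaves of $K_k$ are essentially zero, so in the limit we get
$$
H^0(X,F)=\varprojlim H^0(X,F/I^kF).
$$
A reflexive sheaf is the kernel of a map of vector bundles, and completion is exact, so the same formula holds for reflexive sheaves. Applied to the sheaf of homomorphisms between two of the sheaves in the theorem, it gives full faithfulness. Theorem \ref{main} is proved. \qed

\smallskip

Corollary \ref{ex} follows since the bundles in it are Nakano positive, and hence Griffiths positive, by \cite[Theorems 1.2 and 7.1]{B}. In case (iii) we use that the adjoint direct image of the given line bundle is $E$ itself.

The theorem reduces the problem of extending a bundle from $Z$ to the infinitesimal obstructions.

\begin{cor}
In the situation of Theorem \ref{main}, assume that $Z$ has codimension $r$. Let $V_1$ be a vector bundle on $Z$ such that
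$$
H^2(Z,\End V_1\otimes S^kE^*)=0\qquad\text{for all }k\geq1.
$$
Then $V_1$ extends to an algebraic vector bundle on the complement in $X$ of a closed set of dimension at most $r-1$, disjoint from $Z$.
\end{cor}

\begin{proof}
The section is regular, so $I^k/I^{k+1}=S^kE^*|_Z$. The groups in the statement then contain the successive obstructions to extending $V_1$ to a formal bundle, and we apply Theorem \ref{main}.
\end{proof}

Finally, the theorem fails for $r=n-1$. Let $Z$ be a line in $\P^n$, the zero scheme of a section of $\O(1)^{\oplus(n-1)}$. The sheaves $I^k/I^{k+1}$, $k\geq1$, are sums of copies of $\O_Z(-k)$. They have no $H^0$ and no $H^2$, and they have nonzero $H^1$ for $k\geq2$. So there are nontrivial formal line bundles whose restriction to $Z$ is trivial. None of them is a completion, since every reflexive sheaf of rank one on $\P^n$ is a power of $\O(1)$.

\end{document}
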